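\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Perron's theorem for pathwise viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of Seeger's theorem that a comparison principle implies the existence of pathwise viscosity solutions of fully nonlinear rough partial differential equations. We show that the supremum of the \emph{continuous} sub-solutions is a super-solution. This statement, its mirror image, and the comparison principle give the theorem. The rough part of the equation is handled by one observation: two test functions that are tangent at a point share a characteristic. Semicontinuous envelopes, the stability of sub-solutions under infinite suprema, and domain of dependence estimates are not needed.
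\end{abstract}

\section{Introduction}

Let $T>0$, let $u_0:\RR^d\to\RR$ be bounded and uniformly continuous, and let $W:[0,T]\to\RR^m$ be a continuous path. We study the problem
\begin{equation}\label{E:eq}
\begin{cases}
\displaystyle du=F(D^2u,Du,u,x,t)\,dt+\sum_{i=1}^m H^i(Du,x)\cdot dW^i &\text{in }\RR^d\times(0,T],\\
u(\cdot,0)=u_0&\text{on }\RR^d,
\end{cases}
\end{equation}
where $F$ is degenerate elliptic and, if $m>1$, $W$ is enhanced to a geometric rough path.

Lions and Souganidis \cite{LS1} gave a meaning to \eqref{E:eq} by testing $u$ against short-time solutions of $d\Phi=\sum_i H^i(D\Phi,x)\cdot dW^i$ that are smooth in space. Comparison principles for this notion are proved in \cite{LS2,FGLS} and surveyed in \cite{So}. Seeger \cite{Se} showed that Perron's method, brought into viscosity theory by Ishii \cite{I}, applies to \eqref{E:eq} whenever comparison holds. His result is the following; the hypotheses are listed in Section~\ref{S:assumptions}.

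\begin{theorem}\label{T:main}
Assume \eqref{A:F}, \eqref{A:HW}, and \eqref{A:comparison}. Then \eqref{E:eq} has exactly one pathwise viscosity solution $u$. It is bounded and continuous on $\RR^d\times[0,T]$, and
\begin{equation}\label{E:formula}
\begin{split}
u&=\sup\{v: v\text{ is a sub-solution of \eqref{E:eq}}\}\\
&=\inf\{w: w\text{ is a super-solution of \eqref{E:eq}}\}.
\end{split}
\end{equation}
\end{theorem}

This contains both the statement of \cite[Theorem 1.1]{Se}, namely uniqueness in $BUC(\RR^d\times[0,T])$ together with \eqref{E:formula}, and the existence result established in its proof. That proof, like ours, produces a bounded continuous solution. The Appendix shows that uniform continuity can fail under these hypotheses.

The argument in \cite{Se}, also presented in \cite[Section 10]{So}, follows the two steps of \cite[Section 4]{CIL}. The first shows that the upper envelope of a supremum of sub-solutions is a sub-solution. The second raises a sub-solution near a point where its lower envelope is not a super-solution. Because the test functions are rigid, these steps rely on contraction and semigroup properties of the local solution operator, on a domain of dependence estimate applied on an annulus, and on a careful balance of several small parameters.

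Our proof needs none of these, for two reasons.

First, we take the supremum over continuous sub-solutions only. It is automatically lower semicontinuous, and a bump argument shows that it is a super-solution. By symmetry, the infimum of the continuous super-solutions is a sub-solution, and comparison forces the two to agree. The first step above thus disappears. This scheme, including the use of compactness to pass from the supremum to one member of the family, is borrowed from the stochastic Perron method of Bayraktar and S\^irbu \cite{BS1,BS2}, where the families are defined by martingale inequalities. To start it here we need barriers that are continuous for all times, which those in \cite{Se} need not be. We obtain them as a finite maximum of test functions.

Second, the bump requires only a test function that touches strictly, and this comes from convexity. If we lower the Hessian of a test function at the contact point, the difference between the old and new functions is strictly convex in $x$ nearby. It vanishes to first order along their common characteristic, so it is positive off that curve. The common characteristic also shows that classical sub-solutions are viscosity sub-solutions.

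The construction of the test functions in Lemma~\ref{L:smooth} is the usual one, as in \cite[Section 3]{Se}, where coinciding characteristics are used to prove the domain of dependence estimate. We include it so that the only results quoted without proof are basic facts about flows of ordinary and rough differential equations.

\subsection*{Organization of the paper}
Section~\ref{S:assumptions} lists the hypotheses. Section~\ref{S:prelim} constructs the test functions, recalls the definition of solutions, and builds the barriers. Theorem~\ref{T:main} is proved in Section~\ref{S:perron}. The Appendix contains the example on uniform continuity and is not used in the proof.

\subsection*{Notation}
We write $Q=\RR^d\times[0,T]$ and $z=(x,t)$. Neighborhoods, interiors, boundaries, and local extrema are relative to $Q$, so the time $t=T$ needs no separate treatment. For functions on $Q$, $D$ and $D^2$ are derivatives in $x$. The space $C^k_b$ consists of the functions whose derivatives of orders $0,\dots,k$ are bounded and continuous, and $S^d$ is the set of symmetric $d\times d$ matrices.

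\section{Assumptions}\label{S:assumptions}

The function $F=F(A,p,r,x,t)$ on $S^d\times\RR^d\times\RR\times Q$ satisfies
\begin{equation}\label{A:F}
\begin{cases}
F\text{ is continuous, nondecreasing in $A$, and nonincreasing in $r$;}\\
F\text{ is bounded on }\{|A|+|p|+|r|\le R\}\times Q\text{ for each }R>0.
\end{cases}
\end{equation}
For the Hamiltonians and the path, one of the following holds:
\begin{equation}\label{A:HW}
\begin{cases}
m=1,\ W\text{ is continuous, and }H\in C^2_b(\{|p|<R\}\times\RR^d)\text{ for each }R>0;\\[1mm]
m>1,\ H\in C^4_b(\RR^d\times\RR^d;\RR^m),\text{ and }\mathbf W=(W,\mathbb W)\text{ is a geometric}\\
\qquad\alpha\text{-H\"older rough path for some }\alpha\in(\frac13,\frac12].
\end{cases}
\end{equation}
As in \cite{Se}, ``geometric'' means that the symmetric part of $\mathbb W_{s,t}$ equals $\frac12(W_t-W_s)^{\otimes2}$. Finally, with the terminology of Definition~\ref{D:sol} below, we assume that
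\begin{equation}\label{A:comparison}
v\le w\text{ on $Q$ for every sub-solution $v$ and super-solution $w$ of \eqref{E:eq}.}
\end{equation}
The comparison principle assumed in \cite{Se} bounds $\sup(v(\cdot,t)-w(\cdot,t))_+$ by its value at $t=0$. It implies \eqref{A:comparison}, because $v(\cdot,0)\le u_0\le w(\cdot,0)$ by definition.

\section{Test functions, sub-solutions, and barriers}\label{S:prelim}

\subsection{The characteristic equations}

Let $V_1,\dots,V_m$ be vector fields on $\RR^n$, of class $C^1_b$ if $m=1$ and $C^3_b$ if $m>1$. We use the following standard facts about the equation $dY=\sum_iV_i(Y)\cdot dW^i$.
\begin{enumerate}
\item[(i)] There is a unique solution $t\mapsto\Theta_{t,s}(y)$, forward and backward in time, with value $y$ at time $s$. The map $\Theta_{t,s}$ is $C^1$, and $\Theta_{t,s}(y)$ and $D\Theta_{t,s}(y)$ are continuous in $(y,t)$.
\item[(ii)] As $|t-s|\to0$, we have $\Theta_{t,s}(y)-y\to0$ and $D\Theta_{t,s}(y)\to I$, uniformly in $y$ and $s$.
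\item[(iii)] $\Theta_{t,s}$ and $D\Theta_{t,s}$ are pointwise limits of the same objects for a sequence of smooth driving paths.
\end{enumerate}
For $m=1$, $\Theta_{t,s}$ is by definition the flow of $V_1$ at time $W_t-W_s$, and (i)--(iii) are elementary. For $m>1$, see \cite[Section 11.2]{FV}: if $1/\alpha<q<3$, the flow is $C^1$, and it and its Jacobian depend continuously on the driver in $q$-variation, uniformly in $y$. Continuity at the constant path gives (ii), and (iii) holds because $\mathbf W$ is a $q$-variation limit of smooth paths.

The characteristic system of the rough part of \eqref{E:eq} is
\begin{equation}\label{E:chars}
\begin{gathered}
dX=-\sum_iD_pH^i(P,X)\cdot dW^i,\qquad dP=\sum_iD_xH^i(P,X)\cdot dW^i,\\
dZ=\sum_i\big(H^i(P,X)-P\cdot D_pH^i(P,X)\big)\cdot dW^i.
\end{gathered}
\end{equation}
We only solve it for short times and for initial values of $P$ in a bounded set. Multiply $H$ by a smooth compactly supported function of $p$ that equals $1$ on a large ball. By \eqref{A:HW}, facts (i)--(iii) then apply, and by (ii) the cutoff does not affect these solutions.

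\subsection{The solution operator $S(t,s)$}

For $\phi\in C^2_b(\RR^d)$ and $s\in[0,T]$, let $(X,P,Z)(x,t)$ solve \eqref{E:chars} with the value $(x,D\phi(x),\phi(x))$ at time $s$. As long as $X(\cdot,t)$ is invertible, set
\[
S(t,s)\phi:=Z(\cdot,t)\circ X(\cdot,t)^{-1}.
\]

\begin{lemma}\label{L:smooth}
Given $\phi\in C^2_b(\RR^d)$, there is $h>0$ such that, for every $s\in[0,T]$, the function $\Phi(x,t)=S(t,s)\phi(x)$ is defined on the strip $\{|t-s|\le h\}\subset Q$. There $\Phi$, $D\Phi$, and $D^2\Phi$ are bounded and continuous, and
\begin{equation}\label{E:jet}
\Phi(X(x,t),t)=Z(x,t),\qquad D\Phi(X(x,t),t)=P(x,t).
\end{equation}
Moreover, $\|S(t,s)\phi-\phi\|_\infty\to0$ as $|t-s|\to0$, uniformly in $s$.
\end{lemma}

\begin{proof}
By (ii) and the boundedness of $D\phi$ and $D^2\phi$, there is $h>0$ such that, for $|t-s|\le h$, we have $|DX-I|\le\frac12$ and $P$, $DP$, $Z$ are bounded. Hence $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\RR^d$ whose inverse is $2$-Lipschitz and jointly continuous in $(x,t)$.

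Let $\partial=\partial/\partial x_j$. For a smooth driving path, \eqref{E:chars} gives
\[
\frac{d}{dt}(\partial Z-P\cdot\partial X)=\sum_i\Big[\partial\big(H^i-P\cdot D_pH^i\big)-D_xH^i\cdot\partial X+P\cdot\partial\big(D_pH^i\big)\Big]\dot W^i=0.
\]
Thus the identity $\partial Z=P\cdot\partial X$, which holds at $t=s$, persists. By (iii) it holds for the given $W$ as well. Differentiating $\Phi(X,t)=Z$ in $x$ now yields $D\Phi(X,t)=P$, and then $D^2\Phi(X,t)=DP\,(DX)^{-1}$. These formulas give the stated boundedness and continuity. The last claim follows from (ii), since
\[
|\Phi(X,t)-\phi(X)|\le|Z-\phi(x)|+\|D\phi\|_\infty|X-x|.\qedhere
\]
\end{proof}

The next lemma is the only further property of $S$ that we need.

\begin{lemma}\label{L:curve}
Let $\Phi_1$ and $\Phi_2$ be two functions as in Lemma~\ref{L:smooth}, possibly with different starting times, that are defined near $z_0=(x_0,t_0)$. If $D\Phi_1(z_0)=D\Phi_2(z_0)$, then there is a continuous curve $\xi$, defined for $t$ near $t_0$, such that $\xi(t_0)=x_0$ and
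\[
(\Phi_1-\Phi_2)(\xi(t),t)=(\Phi_1-\Phi_2)(z_0),\qquad D(\Phi_1-\Phi_2)(\xi(t),t)=0.
\]
\end{lemma}

\begin{proof}
Let $(X_j,P_j,Z_j)$ be the characteristic of $\Phi_j$ with $X_j(t_0)=x_0$. By \eqref{E:jet}, $P_1(t_0)=P_2(t_0)$. The right-hand sides of \eqref{E:chars} do not involve $Z$, so uniqueness gives $X_1=X_2$, $P_1=P_2$, and $Z_1-Z_2$ constant. Take $\xi=X_1$ and apply \eqref{E:jet}.
\end{proof}

\subsection{The definition of solutions}

The following is \cite[Definition 3.1]{Se}, together with its local version.

\begin{definition}\label{D:sol}
An upper semicontinuous real function $v$ on an open set $O\subset Q$ is a \emph{sub-solution in $O$} if the following holds. Whenever $\phi\in C^2_b(\RR^d)$, $\psi\in C^1([0,T])$, and $v(x,t)-S(t,t_0)\phi(x)-\psi(t)$ has a local maximum at $z_0=(x_0,t_0)\in O$ with $t_0>0$, we have
\[
\psi'(t_0)\le F(D^2\phi(x_0),D\phi(x_0),v(z_0),z_0).
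\]
A \emph{sub-solution of \eqref{E:eq}} is a sub-solution in $Q$ that is bounded above and satisfies $v(\cdot,0)\le u_0$. \emph{Super-solutions} are defined with lower semicontinuity, local minima, a lower bound, and the reverse inequalities. A \emph{solution} is both a sub- and a super-solution of \eqref{E:eq}.
\end{definition}

Replace $F$, $H$, and $u_0$ by $-F(-A,-p,-r,x,t)$, $-H(-p,x)$, and $-u_0$. This preserves \eqref{A:F} and \eqref{A:HW}, turns $(X,P,Z)$ into $(X,-P,-Z)$, and turns $S(t,s)\phi$ into $-S(t,s)(-\phi)$. The map $v\mapsto-v$ therefore exchanges sub- and super-solutions of the two problems, and each lemma below has a \emph{mirror image}.

A \emph{test function} is a function $\Gamma(x,t)=S(t,s)\phi(x)+\psi(t)$ on a strip as in Lemma~\ref{L:smooth}, with $\psi\in C^1([0,T])$. Its \emph{residual} is the continuous function
\[
\Res\Gamma(x,t):=\psi'(t)-F\big(D^2\Gamma(x,t),D\Gamma(x,t),\Gamma(x,t),x,t\big).
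\]

\begin{lemma}\label{L:patch}
\begin{enumerate}
\item[(a)] A test function $\Gamma$ with $\Res\Gamma\le0$ in an open set $O$ is a sub-solution in $O$.
\item[(b)] Let $K_1,\dots,K_n$ be closed sets covering $Q$, and let $v_j\in C(K_j)$ be a sub-solution in the interior of $K_j$. Suppose that, for each $j$, every $z\in\partial K_j$ is interior to some $K_i$ with $v_i(z)>v_j(z)$. Then $v(z):=\max\{v_j(z):z\in K_j\}$ is a continuous sub-solution in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $\Gamma-S(t,t_0)\eta-\beta(t)$ has a local maximum at $z_0\in O$, with $t_0>0$. Then $D\Gamma(z_0)=D\eta(x_0)$ and $D^2\Gamma(z_0)\le D^2\eta(x_0)$. Restricting to the curve of Lemma~\ref{L:curve} shows that $\psi-\beta$ has a local maximum at $t_0$. Taking left derivatives and using $\Res\Gamma(z_0)\le0$ and ellipticity, we get
\[
\beta'(t_0)\le\psi'(t_0)\le F(D^2\eta(x_0),D\eta(x_0),\Gamma(z_0),z_0).
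\]

(b) Fix $z\in Q$. If $z$ is not interior to $K_j$, then, near $z$, either $v_j$ is undefined or it lies strictly below another $v_i$. So, near $z$, $v$ is the maximum of those $v_j$ for which $z$ is interior to $K_j$, and $v$ is continuous. One of these satisfies $v_j(z)=v(z)$. If $v$ minus a test function has a local maximum at $z$, then so does $v_j$ minus that test function, which gives the required inequality.
\end{proof}

\begin{lemma}\label{L:barrier}
For each $\eps>0$ there are $L\ge0$ and a continuous sub-solution $b$ of \eqref{E:eq} such that $u_0(x)-3\eps-Lt\le b(x,t)\le u_0(x)$ on $Q$.
\end{lemma}

\begin{proof}
Mollifying $u_0$ and applying Lemma~\ref{L:smooth}, we find $\phi\in C^2_b(\RR^d)$ and $h=T/n$, with $n$ an integer, such that the conclusions of that lemma hold and $|S(t,s)\phi-u_0|\le\eps$ for $|t-s|\le h$. For $k=0,\dots,n$, define on $K_k=\{|t-kh|\le h\}\subset Q$ the test function
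\[
\Gamma_k(x,t)=S(t,kh)\phi(x)-\eps-4\eps\,(t/h-k)^2-Lt .
\]
Then $\Gamma_k\le u_0$, while $D\Gamma_k$ and $D^2\Gamma_k$ are bounded and independent of $L$. By \eqref{A:F}, there is $C\ge0$, independent of $L$, such that
\[
F(D^2\Gamma_k,D\Gamma_k,\Gamma_k,z)\ge F(D^2\Gamma_k,D\Gamma_k,\|u_0\|_\infty,z)\ge-C.
\]
The choice $L=C+8\eps/h$ gives $\Res\Gamma_k\le0$. Furthermore,
\[
\Gamma_k\ge u_0-3\eps-Lt\ \text{ if }|t-kh|\le h/2,\qquad
\Gamma_k\le u_0-4\eps-Lt\ \text{ if }|t-kh|=h.
\]
Every $t\in[0,T]$ is within $h/2$ of some $kh$. Hence Lemma~\ref{L:patch} applies, and $b(z)=\max\{\Gamma_k(z):z\in K_k\}$ has the required properties.
\end{proof}

\section{The Perron construction}\label{S:perron}

Define
\begin{align*}
\underline u&:=\sup\{v: v\text{ is a continuous sub-solution of \eqref{E:eq}}\},\\
\overline u&:=\inf\{w: w\text{ is a continuous super-solution of \eqref{E:eq}}\}.
\end{align*}
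The construction has a single step.

\begin{lemma}\label{L:key}
If $\underline u$ is finite everywhere, then it is a super-solution of \eqref{E:eq}.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:barrier} and its mirror image, both families above have bounded members. By \eqref{A:comparison}, $\underline u\le\overline u$, so both functions are bounded. By Lemma~\ref{L:key} and its mirror image, $\underline u$ is a super-solution and $\overline u$ is a sub-solution. Applying \eqref{A:comparison} again gives $\overline u\le\underline u$. Thus $u:=\underline u=\overline u$ is a bounded solution, and it is continuous because it is both lower and upper semicontinuous. Finally, by \eqref{A:comparison}, every sub-solution lies below $u$ and every super-solution lies above $u$. This proves \eqref{E:formula} and uniqueness.
\end{proof}

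\begin{proof}[Proof of Lemma~\ref{L:key}]
As a supremum of continuous functions, $\underline u$ is lower semicontinuous. By Lemma~\ref{L:barrier}, it is bounded below and $\underline u(\cdot,0)\ge u_0$. If it is not a super-solution, then there are $\phi$, $\psi$, and $z_0=(x_0,t_0)$ with $t_0>0$ such that $\underline u-S(t,t_0)\phi-\psi(t)$ has a local minimum at $z_0$ and
\[
\psi'(t_0)<F(D^2\phi(x_0),D\phi(x_0),\underline u(z_0),z_0).
\]
Adding a constant to $\psi$, we may assume that the minimum value is $0$.

\smallskip
\emph{Strict contact.} For $\gamma>0$, put $\tilde\phi(x)=\phi(x)+\gamma(e^{-|x-x_0|^2}-1)$ and
\[
\Gamma=S(t,t_0)\tilde\phi+\psi(t)-(t-t_0)^2,\qquad E=S(t,t_0)\phi-S(t,t_0)\tilde\phi .
\]
Then $\Gamma(z_0)=\underline u(z_0)$, and we fix $\gamma$ so small that $\Res\Gamma(z_0)<0$. At $z_0$ we have $E=0$, $DE=0$, and $D^2E=2\gamma I$. By Lemma~\ref{L:curve}, $E$ and $DE$ vanish along a continuous curve $(\xi(t),t)$ through $z_0$.

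By continuity, $z_0$ has a compact neighborhood $N=\overline B\times J$, where $B$ is an open ball centered at $x_0$ and $J\subset(0,T]$ is an interval, on which
\[
\Res\Gamma<0,\qquad D^2E>0,\qquad \underline u-\Gamma\ge E+(t-t_0)^2 .
\]
Shortening $J$, we also have $\xi(J)\subset B$. For $t\in J$, the function $E(\cdot,t)$ is strictly convex on $\overline B$ and vanishes with its gradient at $\xi(t)$. It is therefore positive at all other points of $\overline B$. Since $\xi(t_0)=x_0$, it follows that
\begin{equation}\label{E:strict}
\underline u>\Gamma\quad\text{on }N\setminus\{z_0\}.
\end{equation}

\emph{The bump.} By \eqref{E:strict}, the open sets $\{z\in N:v(z)>\Gamma(z)\}$ of $N$ cover the compact set $\partial N$ as $v$ ranges over the continuous sub-solutions of \eqref{E:eq}. Taking the maximum over a finite subcover, we obtain one continuous sub-solution $v$ of \eqref{E:eq} with $v>\Gamma$ on $\partial N$. By compactness, there is $\delta>0$ such that $v>\Gamma+\delta$ on $\partial N$ and $\Res(\Gamma+\delta)<0$ on $N$. Lemma~\ref{L:patch}, applied with $K_1=Q$ and $K_2=N$, shows that
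\[
\tilde v=\begin{cases}\max(v,\Gamma+\delta)&\text{on }N,\\ v&\text{on }Q\setminus N\end{cases}
\]
is a continuous sub-solution in $Q$. It is bounded above and equals $v$ at $t=0$, so it is a sub-solution of \eqref{E:eq}. But $\tilde v(z_0)\ge\underline u(z_0)+\delta$, which contradicts the definition of $\underline u$.
\end{proof}

\appendix
\section{Uniform continuity}

The hypotheses of Theorem~\ref{T:main} do not force the solution to be uniformly continuous. Take $m=1$, $H=0$, $u_0=0$, and $F=f(x):=\sin|x|^2$. Then \eqref{A:F} and \eqref{A:HW} hold, $S(t,s)$ is the identity, and $u(x,t)=tf(x)$ is a solution that is not uniformly continuous. It remains to check comparison.

Let $v$ be a sub-solution in $Q$ that is bounded above, and fix $y\in\RR^d$ and $\eps>0$. For $k\ge1$, let $(x_k,t_k)$ maximize
\[
v(x,t)-k|x-y|^2-(f(y)+\eps)t
\]
over $\{|x-y|\le1\}\times[0,T]$. Then $x_k\to y$ as $k\to\infty$. For large $k$ we must have $t_k=0$. Otherwise Definition~\ref{D:sol}, with $\phi=k|x-y|^2$ on the unit ball about $y$, would give $f(y)+\eps\le f(x_k)$. Hence, for all $t\in[0,T]$,
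\[
v(y,t)-(f(y)+\eps)t\le\limsup_{k\to\infty}v(x_k,0)\le v(y,0).
\]
Thus $v(y,t)\le v(y,0)+tf(y)$, and super-solutions satisfy the reverse inequality. So comparison holds, both as in \eqref{A:comparison} and in the form assumed in \cite{Se}.

\end{document}
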